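\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
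\newcommand{\eps}{\varepsilon}
\newcommand{\Pimin}{\Pi_{\textup{min}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title{The theta correspondence for $G_2\times F_4$\\ via the Plancherel formula for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We restrict the minimal representations of the two non-compact real forms of $E_8$ to the five real forms $G\times G'$ of the dual pair $G_2\times F_4$, and we determine the direct integral decomposition explicitly. The discrete series of $G$ lift to derived functor modules according to a sign rule, and the continuous series lift to degenerate induced representations. The restriction is multiplicity-free. The lifts are irreducible or zero, apart from explicit families of discrete series whose lifts have length two. The proof shows that the theta correspondence commutes with translation functors, and combines this with a computation at one point of the minimal nilpotent orbit.
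\end{abstract}

\section*{Introduction}

Restricting a minimal representation to a dual pair $G\times G'$ relates representations of $G$ to representations of $G'$. A basic problem is to decompose this restriction into irreducible unitary representations. For exceptional groups over $\RR$ it has been solved mostly when one member of the pair is compact. Frahm and Labriet~\cite{FL26} recently solved it for the pairs $\operatorname{Aut}(J)\times\operatorname{PGL}(2)$ in conformal groups of Jordan algebras $J$, among them $F_4\times A_1\subseteq E_7$. Their argument uses an $L^2$-model in which $\operatorname{Aut}(J)$ acts geometrically, and the irreducibility of the relevant representations of $\operatorname{PGL}(2)$ under a Borel subgroup.

In this paper we treat the pair $G_2\times F_4\subseteq E_8$, in which both members are exceptional and neither tool is available. We find the complete decomposition for all real forms, including the split pair $G_{2(2)}\times F_{4(4)}\subseteq E_{8(8)}$.

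\paragraph{Statement of the results.}
Let $\Pimin$ be the minimal representation of $\calG=E_{8(8)}$ or $E_{8(-24)}$, and let $G\times G'\subseteq\calG$ be one of the five dual pairs of type $G_2\times F_4$ listed in Section~\ref{sec:tables}. Write $V$ and $V'$ for the representations of $G$ and $G'$ of dimension $7$ and $26$. A Borel subalgebra $\fb\subseteq\fg$ is the stabilizer of the flag spanned by the two highest weight spaces of $V$. The analogous flag in $V'$ has as stabilizer a parabolic subalgebra $\fq=\fl\oplus\fu\subseteq\fg'$ with $\fl\simeq\mathfrak{sl}_3\oplus\CC^2$. If such a flag is stable under the Cartan involution, its \emph{sign} is the pair $s=(s_1,s_2)\in\{\pm\}^2$ of eigenvalues on its two steps.

The discrete series representations $\pi_{s,\lambda}$ of $G$ are parametrized by the sign $s$ of $\fb$ and a Harish-Chandra parameter $\lambda=[\lambda_1,\lambda_2]$ with integers $\lambda_1>\lambda_2>0$. The sign $(+,+)$ belongs to the compact form and the other three signs to the split form.

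\begin{thmalph}[see Propositions~\ref{prop:abstract}, \ref{prop:irreducible} and Corollary~\ref{cor:continuous}]\label{thmA}
Let $d\pi$ denote the Plancherel measure of $G$. Then
$$ \Pimin|_{G\times G'}\simeq\int^\oplus_{\widehat G}\pi\boxtimes\theta(\pi)\,d\pi . $$
Outside a set of measure zero, different $\pi$ have lifts without common constituents, and $\theta(\pi)$ is irreducible or zero, with the following exception. If $G'$ is split and $\pi=\pi_{s,\lambda}$ is a non-trivial representation with $s_1=+$ and $\lambda_2=1$, then $\theta(\pi)$ is the sum of two inequivalent irreducible representations. In particular, the restriction is multiplicity-free.
\end{thmalph}

Thus Howe duality in the $L^2$-sense fails for the split pair, and it does so for exactly one sequence of discrete series.

For split $G$ let $P_1$ and $P_2$ be the maximal parabolic subgroups stabilizing a line and a plane in $V$. Let $P_1',P_2'\subseteq G'$ be their analogues, when these are defined over $\RR$. Both $P_2$ and $P_2'$ map onto $\GL(2,\RR)$. The identity components of $P_1$ and $P_1'$ have Levi factors $\SL(2,\RR)\times\RR_+$ and $\Spin(7)\times\RR_+$ or $\Spin(4,3)\times\RR_+$.

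\begin{thmalph}[see Theorems~\ref{thm:discrete}, \ref{thm:continuous} and Proposition~\ref{prop:irreducible}]\label{thmB}\leavevmode
\begin{enumerate}[(1)]
\item If $\fg'$ has a parabolic subalgebra $\fq$ of sign $-s$, then
$$ \theta(\pi_{s,\lambda})\simeq A_\fq(\lambda-\rho(\fu)), $$
and this module vanishes precisely when $G'$ is not split, $s_1=-$ and $\lambda_2\le2$. If there is no such $\fq$, the lift is zero. In both cases $\theta(\pi_{s,\lambda})$ equals the algebraic big theta lift $\Theta(\pi_{s,\lambda})$.
\item For almost every irreducible tempered representation $\tau$ of $\GL(2,\RR)$,
$$ \theta(\Ind_{P_2}^G\tau)\simeq\Ind_{P_2'}^{G'}\tau $$
if $G'$ is split. Otherwise the lift is zero.
\item Let $\tau_k$, $k\ge1$, be the discrete series of $\SL(2,\RR)$ of lowest weight $k+1$. If $G'$ is non-compact, then for almost all imaginary $\nu$,
$$ \theta\big(\Ind_{(P_1)_0}^G(\tau_k\otimes e^\nu)\big)\simeq\Ind_{(P_1')_0}^{G'}(\Xi_k\otimes e^\nu). $$
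Here $\Xi_k$ is the derived functor module of $\Spin(7)$ or $\Spin(4,3)$ with Levi factor $\mathfrak{gl}_3$ and infinitesimal character $(\frac k2+1,\frac k2,\frac k2-1)$. It vanishes precisely for $\Spin(7)$ and $k\le2$. If $G'$ is compact, the lift is zero.
\end{enumerate}
\end{thmalph}

These formulas have the shape predicted by Arthur's conjectures for the homomorphism $G_2(\CC)\times\SL(2,\CC)\to F_4(\CC)$. For $\lambda_2\ge3$, part (1) maps the four representations $\pi_{s,\lambda}$ bijectively onto the Adams--Johnson packet of $F_{4(4)}$ attached to $\fl$. It also maps them bijectively onto the union of the corresponding packets of the two non-split forms.

\paragraph{Method of proof.}
The summand $V\otimes V'$ of $\fe_8$ defines an intertwining operator $V\otimes\Pimin\to V'\otimes\Pimin$. The Key Lemma~\ref{lem:key} shows that it is invertible away from an explicit set of infinitesimal characters. Hence theta lifting commutes with translation functors, and it suffices to lift discrete series with large parameter. For these we bound the big theta lift from above by invariant theory on the minimal nilpotent orbit, which also produces the sign rule. Wave front sets show that the lift does not vanish. We then translate to limits of discrete series and deform into the continuous spectrum.

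\paragraph{Relation to other work.}
The decomposition for compact $F_4$ is due to Huang--Pand\v zi\'c--Savin~\cite{HPS96} and is an input to our proof. Compact dual pairs in $E_{8(-24)}$ were studied further by Loke~\cite{Lok99}, and our claim of novelty concerns the two pairs without a compact member. For these, Li~\cite{Li99} found the correspondence of infinitesimal characters. Loke--Savin treated minimal $K$-types of principal series and spherical representations for the split pair~\cite{LS07,LS19}. Finite length of big theta lifts is proved in \cite{BLS25} for $F_{4(-20)}$ and in \cite{LS26} for $F_{4(4)}$. These results do not determine the spectrum. For other dual pairs see \cite{GG14,Li97,Sav26}, and for $p$-adic groups see \cite{GS23,MS97}.

Several ingredients are borrowed. Lifting by integrals of matrix coefficients goes back to Li~\cite{Li89}; see \cite{Sak17} for its relation to the Plancherel formula. Checking identities modulo the Joseph ideal on a compact dual pair is the method of \cite{Li99}. Associated graded modules of theta lifts are studied in \cite{LM15} for classical pairs, and the planes of Lemma~\ref{lem:basepoint} occur in \cite{MS97}.

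\section{Minimal representations of $E_8$}

We fix notation and collect the results that are used without proof. Lie algebras are complex unless stated otherwise, and simple roots are numbered as in Bourbaki.

\subsection{The dual pair}\label{sec:pair}

The Lie algebra $\fe$ of type $E_8$ decomposes as
\begin{equation}\label{eq:tits}
\fe=\fg\oplus\fg'\oplus(V\otimes V').
\end{equation}
Fix compatible compact real forms, and elements $t,t'$ of the compact forms of $G_\CC$ and $G'_\CC$ with $t^2=t'^2=1$, not both trivial. Then $\vartheta=\Ad(tt')$ is the Cartan involution of real forms $G\times G'\subseteq\calG$. The centralizers $K\subseteq G_\CC$ of $t$ and $K'\subseteq G'_\CC$ of $t'$ are connected. For a $\vartheta$-stable subspace $\fs$ we write $\fs_c$ and $\fs_n$ for its $+1$ and $-1$ eigenspaces.

Let $B\subseteq G_\CC$ be a Borel subgroup with Lie algebra $\fb=\ft\oplus\fn$ whose torus $T$ contains $t$. We write
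$$ \ft^*=\{(\lambda_1,\lambda_2,\lambda_3)\in\CC^3:\lambda_1+\lambda_2+\lambda_3=0\}, $$
with the standard bilinear form. The weights of $V$ are $0$ and the short roots $\eps_{ij}=e_i-e_j$. Put $\eps_1=\eps_{13}$, $\eps_2=\eps_{23}$, and $\lambda=\lambda_1\eps_1+\lambda_2\eps_2=[\lambda_1,\lambda_2]$. The dominant integral weights are given by integers $\lambda_1\ge\lambda_2\ge0$, and $\rho=[2,1]$. The sign $s=(\eps_1(t),\eps_2(t))$ determines $t$, hence $G$ and the $K$-conjugacy class of $B$. Let $v_i,\bar v_i\in V$ have weights $\eps_i,-\eps_i$.

The two highest weights of $V'$ are $\varpi_4$ and $\varpi_3-\varpi_4$. We denote them by $\eps_1,\eps_2$ as well, and choose vectors $v_i',\bar v_i'$ of weights $\pm\eps_i$. Let $Q=LU$ be the stabilizer of $\CC v_1'\subseteq\CC v_1'+\CC v_2'$, and let $\overline Q$ be the opposite parabolic subgroup. We call the conjugates of this line and plane, and of their analogues in $V$, \emph{special}. The stabilizer of a special plane acts on it through the whole group $\GL_2$.

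In this way $\ft^*$ is identified with the space of characters of $\fl$, and $[\fl,\fl]=\mathfrak{sl}_3$ is generated by the long simple roots. Let $\rho_0$ be the half-sum of its positive roots. Put $f_i=e_i-\frac13(1,1,1)$ and let $\eta$ run through the weights of the standard module of $\mathfrak{sl}_3$. The weights of $V'$ are
$$ 0\ \text{(twice)},\qquad\eps_{ij},\qquad\pm(f_i+\eta), $$
and the long roots outside $\fl$ are $\pm(2f_i-\eta)$. The products $\langle\rho_0,\eta\rangle$ are $2,0,-2$. If $\gamma$ runs through the highest weights of $V'|_\fl$, then $\frac12(|\lambda+\rho_0+\gamma|^2-|\lambda+\rho_0|^2)$ runs through the thirteen numbers
\begin{equation}\label{eq:list}
0,\qquad d_{ij}=\lambda_i-\lambda_j+1\quad(i\ne j),\qquad3\pm\lambda_i\quad(i=1,2,3).
\end{equation}
The first seven are also the values of $\frac12(|\lambda+\gamma|^2-|\lambda|^2)$ on the weights $\gamma$ of $V$.

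If $Q$ is $\vartheta$-stable, we take $t'\in L$ and call $(\eps_1(t'),\eps_2(t'))$ its sign. The group $L$ is a quotient of $\SL_3\times(\CC^\times)^2$ by a central subgroup of order three. So it has eight classes of elements of order at most two, distinguished by the sign and by whether the component in $\SL_3$ is trivial. That component is trivial exactly when all long roots are compact, that is, when $G'$ is not split. For given $G'$, the sign therefore determines $Q$ up to $K'$-conjugacy. All signs occur for $F_{4(4)}$, only $(+,+)$ occurs for the compact form, and the other three occur for $F_{4(-20)}$.

\subsection{Derived functor modules}

For dominant integral $\lambda$, and for $\fb$ of sign $s$ and $\fq$ of sign $-s$, put
\begin{align*}
\pi_{s,\lambda}&=A_\fb(\lambda-\rho), & \Lambda&=\lambda+\rho(\fn_n)-\rho(\fn_c),\\
\sigma_{s,\lambda}&=A_\fq(\lambda-\rho(\fu)), & \Lambda'&=\lambda+\rho(\fu_n)-\rho(\fu_c),
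\end{align*}
where $\rho(\,\cdot\,)$ is the half-sum of the weights. We set $\sigma_{s,\lambda}=0$ if there is no $\fq$ of sign $-s$. The infinitesimal characters are $\lambda$ and $\lambda+\rho_0$. For singular $\lambda$, the module $\pi_{s,\lambda}$ is a limit of discrete series or zero. The weights $\Lambda'$ are listed in Section~\ref{sec:tables}.

\begin{fact}[see \cite{HMSW87,KV95}]\label{fact:coh}
Cohomological induction has the following properties.
\begin{enumerate}[(1)]
\item In the weakly fair range, which contains all dominant $\lambda$, the module $\sigma_{s,\lambda}$ is unitary and the other derived functors vanish. Its $K'$-types are given by Blattner's formula. Their highest weights are of the form $\Lambda'$ plus a sum of roots of $\fu_n$, and $\Lambda'$ occurs exactly once if it is $K'$-dominant. The same holds for other groups.
\item In the weakly good range, an irreducible module induces to an irreducible module or to zero. The result is non-zero in the good range, and also if it has a dominant bottom layer $K'$-type. For a fixed complex conjugacy class of parabolic subalgebras, a non-zero result determines the inducing data up to $K'$-conjugacy.
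\end{enumerate}
\end{fact}

\begin{fact}[{\cite{SR99}, \cite[Proposition 6.1]{VZ84}}]\label{fact:VZ}
An irreducible unitary representation of a connected linear semisimple group with the infinitesimal character of a finite-dimensional representation is cohomologically induced from a character in the good range. No other irreducible unitary representation with this infinitesimal character contains its lowest $K$-type.
\end{fact}

\subsection{The minimal representation}

Let $\Pi$ be the Harish-Chandra module of $\Pimin$. Let $\calO\subseteq\fe\simeq\fe^*$ be the minimal nilpotent orbit, of dimension $58$. Then $Y=\overline\calO\cap\fe_n$ is the cone of highest weight vectors in $\fe_n$ and has dimension $29$. For $E_{8(8)}$, the variety $\PP Y$ is a spinor variety, and we let $\mathcal L$ be the trivial line bundle. For $E_{8(-24)}$ it is $\PP^1\times E_7/P_7$, and we let $\mathcal L$ have bidegree $(8,0)$.

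\begin{fact}[see \cite{BK94,GW96}]\label{fact:min}
The annihilator of $\Pi$ is the Joseph ideal $\mathcal J$, and its infinitesimal character is $\rho_\fe-\varpi_4$. The filtration generated by the lowest $K$-type has associated graded module $R=\bigoplus_{n\ge0}H^0(\PP Y,\mathcal L(n))$.
\end{fact}

The canonical bundle of $\PP Y$ has degree $-14$, respectively $(-2,-18)$, and the hyperplane bundle becomes trivial on $Y\setminus\{0\}$. Hence there is an equivariant isomorphism of line bundles
\begin{equation}\label{eq:halfform}
R^{\otimes2}\simeq\det T^*Y\qquad\text{on }Y\setminus\{0\}.
\end{equation}

\begin{fact}[\cite{HPS96}]\label{fact:HPS}
For compact $G'$ we have
$$ \Pi\simeq\bigoplus_{\lambda_1>\lambda_2\ge3}\pi_{(-,-),\lambda}\boxtimes F_\lambda, $$
where $F_\lambda$ has highest weight $(\lambda_1-\lambda_2-1)\varpi_4+(\lambda_2-3)\varpi_3$ and infinitesimal character $\lambda+\rho_0$.
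\end{fact}

This module is faithful for $A=U(\fe)/\mathcal J$. Identities in $A$ can therefore be checked on it, and then they hold for all real forms. For example, the value of $z'\in Z(\fg')$ at $\lambda+\rho_0$ is a polynomial in $\lambda$ invariant under the Weyl group of $\fg$. Hence $z'$ equals the corresponding element of $Z(\fg)$ in $A$. In particular,
\begin{equation}\label{eq:casimir}
C=C'\quad\text{in }A,
\end{equation}
where $C\in Z(\fg)$ has the value $\frac12|\lambda|^2$ at $\lambda$, and $C'\in Z(\fg')$ has the value $\frac12(|\lambda'|^2-|\rho_0|^2)$ at $\lambda'$.

The following estimate is of the same kind as \cite[Lemma 3.1]{LS19}.

\begin{lemma}\label{lem:decay}
Let $G$ be split. For $H$ in the closed positive chamber of a split Cartan subalgebra of $G$, the matrix coefficients of $\Pi$ at $\exp H$ are bounded by a polynomial in $H$ times $e^{-6\eps_1(H)}$.
\end{lemma}

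\begin{proof}
The centralizer of this Cartan subalgebra in $\fe$ is a Levi subalgebra of type $E_6$. For compatible positive systems, the chamber is thus spanned by the coweights $\varpi_8^\vee$ and $\varpi_7^\vee$ of $\fe$. On these, $\eps_1$ takes the values $1,2$ and $\varpi_4$ takes the values $6,12$. The leading exponents of $\Pi$ are restrictions of weights $w(\rho_\fe-\varpi_4)-\rho_\fe$. These are at most $-\varpi_4$ on the positive chamber, since $\rho_\fe-\varpi_4$ is dominant. The claim follows from the standard estimates in \cite[Chapter VIII]{Kna86}.
\end{proof}

\section{Dual pairs and orbits}

In this section we describe the part of $Y$ which contributes to the lifts of discrete series with large parameter.

According to \eqref{eq:tits}, write $x=x_\fg+x_{\fg'}+\hat x$ for $x\in\fe$, and view $\hat x$ as a linear map $V\to V'$. By \eqref{eq:casimir}, the Killing forms of $x_\fg$ and $x_{\fg'}$ are proportional on $\calO$, with a non-zero factor. Differentiating along $[V\otimes V',x]$ shows that $[x_\fg,\hat x]$ is a multiple of $[x_{\fg'},\hat x]$. Therefore
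\begin{equation}\label{eq:kernel}
x_\fg(\ker\hat x)\subseteq\ker\hat x\qquad(x\in\overline\calO).
\end{equation}

\subsection{A Lagrangian orbit}

Let $h\in\fg$ and $h'\in\fg'$ be the fundamental coweights defining the stabilizers of the two standard special planes. Put
$$ x_0=\bar v_1\otimes\bar v_1'+\bar v_2\otimes\bar v_2', $$
normalized so that $\hat x_0(v_i)=\bar v_i'$.

\begin{lemma}\label{lem:basepoint}\leavevmode
\begin{enumerate}[(1)]
\item The point $x_0$ lies in $\calO$. Its stabilizer in $B\times G'_\CC$ projects isomorphically onto $\overline Q$, and its elements $(b,g')$ satisfy $\eps_i(b)=\eps_i(g')^{-1}$. The subspace $(\fb+\fg')x_0=(\fg+\fg')x_0$ of $T_{x_0}\calO$ is Lagrangian.
\item If $\bar v_1\otimes w_1+\bar v_2\otimes w_2\in\calO$ and $w_1,w_2$ are linearly independent, then they span a special plane.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The largest eigenvalues of $h$ on $\fg$ and $V$ are $2$ and $1$. Those of $h'$ on $\fg'$ and $V'$ are $4$ and $3$. So the lowest eigenspace of $2h+h'$ on $\fe$ is the span of the four vectors $\bar v_i\otimes\bar v_j'$. For a suitable positive system, it is the sum of the four lowest root spaces, whose roots differ successively by $\alpha_8,\alpha_7,\alpha_6$. It is thus the standard module of a subalgebra $\mathfrak{sl}_4$, and all its non-zero elements lie in $\calO$.

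If $(b,g')$ fixes $x_0$, then $b$ preserves $\CC\bar v_1+\CC\bar v_2$. So $b$ lies in the Borel subgroup of the Levi factor $\GL_2$, and $g'\bar v_i'=\hat x_0(bv_i)$. This equation forces $g'\in\overline Q$, and it has a unique solution $b$ for every $g'\in\overline Q$. Hence $(\fb+\fg')x_0$ has dimension $8+52-31=29$. It is contained in $(\fg+\fg')x_0$, which is isotropic because $x_0$ is orthogonal to $\fg+\fg'$.

(2) The planes in question form a closed $G'_\CC$-stable subset $\Sigma$ of the Grassmannian. By (1), the tangent space of $\calO\cap(V\otimes V')$ at $x_0$ is $((\fg+\fg')x_0)^\perp=(\fg+\fg')x_0$. So the orbit of $x_0$ is open in this intersection, and the special planes are open in $\Sigma$. If their complement were non-empty, it would contain a plane fixed by the Borel subgroup. But $\CC v_1'+\CC v_2'$ is the only such plane in $V'$.
\end{proof}

\subsection{Semistable points}

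Fix $\fb$ of sign $s$ and put $B_c=B\cap K$. Let $Z\subseteq Y$ be the subscheme cut out by the linear forms in $\fn_n$. Thus
$$ Z=\{x\in Y:x_\fg\in\fn\},\qquad\text{and we put}\qquad Z^\circ=\{x\in Z:\hat x(v_1)\wedge\hat x(v_2)\ne0\}. $$

\begin{lemma}\label{lem:unstable}
Every $B_c$-eigenfunction $f\in\CC[Z]$ of weight $N\rho$, $N>0$, vanishes at all points of $Z\setminus Z^\circ$.
\end{lemma}

\begin{proof}
Let $x\in Z\setminus Z^\circ$. The kernel of $\hat x$ in $\CC v_1+\CC v_2$ is non-zero and $t$-stable. By \eqref{eq:kernel} it is also stable under the nilpotent element $x_\fg$. So it contains an eigenvector $v$ of $t$ with $x_\fg v=0$.

The stabilizer of the special line $\CC v$ is defined by a conjugate of $\varpi_7^\vee$, which grades $\fe=\bigoplus_{|j|\le3}\fe_j$. The top piece $\fe_3$ is a $\vartheta$-stable plane of long root vectors of $\fg$. For $v=v_1$ it lies in the nilradical of the stabilizer of $\CC v_1+\CC v_2$. Conjugating by $\GL_2$, we see that $\fe_3\subseteq\fn$ for every $v$.

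The conditions $x_\fg v=0$ and $\hat x(v)=0$ imply $x\in\bigoplus_{j\ge-1}\fe_j$, so the component $x_{-1}$ lies in $\overline\calO$. For $y\in\calO\cap\fe_{-1}$ we have $T_y\calO\cap\fe_{-1}=[\fe_0,y]$. Hence all orbits of the Levi subgroup in $\PP(\calO\cap\fe_{-1})$ are open, and so they are closed. Since $\fe_{-1}$ is irreducible, $x_{-1}$ is zero or conjugate to a root vector for $-\alpha_7$. Such a root vector commutes with the highest root vector.

It follows that there is $0\ne e\in\fe_3$ with $[x,e]\in\fe_3$. Now $[x,[x,e]]$ is a multiple of $\langle x,e\rangle x=0$. Replacing $e$ by $[x,e]$ if necessary, we may assume $[x,e]=0$. Since $\vartheta x=-x$, we may also assume that $e$ is an eigenvector of $\vartheta$.

The stabilizer of $\CC e$ in $B$ is the intersection of $B$ with a parabolic subgroup. It is connected, has maximal rank, and contains $t$. Choose a maximal torus of it containing $t$. This torus lies in $B_c$, and $e$ is a root vector for a positive root $\beta$. As $x$ centralizes $e$, the limit of $\beta^\vee(z)x$ for $z\to0$ exists. But
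$$ f(\beta^\vee(z)x)=z^{-N\langle\rho,\beta^\vee\rangle}f(x), $$
so $f(x)=0$.
\end{proof}

\begin{proposition}\label{prop:geometry}
If there is no $\fq$ of sign $-s$, then $Z^\circ$ is empty. Otherwise form $x_0$ using such a $\fq$, and put $\calS=(B_c\times K')x_0\subseteq Z^\circ$ and $\overline Q_c=\overline Q\cap K'$. Then:
\begin{enumerate}[(1)]
\item $\calS$ is a principal $B_c$-bundle over $K'/\overline Q_c$. Every closed $T$-stable cone in $Z$ which meets $Z^\circ$ also meets $\calS$.
\item $Z$ is smooth along $\calS$, and the normal space of $\calS$ at $x_0$ is the $\overline Q_c$-module $\bar\fu_n$.
\item $\overline Q_c$ acts on the fibre of $R\otimes\CC_{-\Lambda}$ at $x_0$ by the character $\Lambda'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $x\in Z^\circ$, the lowest component with respect to $h$ is
$$ x^\flat=\bar v_1\otimes\hat x(v_1)+\bar v_2\otimes\hat x(v_2). $$
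It belongs to every closed $T$-stable cone containing $x$. By Lemma~\ref{lem:basepoint}~(2), the vectors $\hat x(v_1),\hat x(v_2)$ define a special flag. Since $\vartheta x=-x$, we have $t'\hat x(v_i)=-s_i\hat x(v_i)$, so this flag has sign $-s$. This proves the first assertion.

After conjugation by $K'$, the flag is that of $\bar v_1',\bar v_2'$. Then $x^\flat=bx_0$ for a unique $b\in B$, and uniqueness implies $b\in B_c$. In the same way, the stabilizer of $x_0$ in $B_c\times K'$ projects isomorphically onto $\overline Q_c$.

(2) Since $B$ acts freely at $x_0$, the moment map $\calO\to\fb^*=\fg/\fn$ is a submersion there. Passing to $(-1)$-eigenspaces, $T_{x_0}Y\to\fg_n/\fn_n$ is surjective. So $Z$ is smooth at $x_0$ of dimension $29-\dim\fn_n$, with tangent space $(\fb x_0)^\perp\cap\fe_n$. By Lemma~\ref{lem:basepoint}~(1), the projection $T_{x_0}Z\to\fg'_n$ has kernel
$$ (\fb+\fg')x_0\cap\fe_n=(\fb_c+\fk')x_0=T_{x_0}\calS. $$
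Its image is orthogonal to $\bar\fq$, because $\bar\fq x_0\subseteq\fb x_0$. So the image lies in $\bar\fu_n$. Equality follows by counting dimensions, since $\dim\fb+\dim\fu=8+21=29$.

(3) We have found a filtration of $T_{x_0}Y$ with subquotients $\fb_c$, $\fk'/\bar\fq_c$, $\bar\fu_n$ and $\fg_n/\fn_n$. On the stabilizer, a character $\gamma$ of $B_c$ becomes the character $-\gamma$ of $\overline Q_c$. By \eqref{eq:halfform}, the fibre of $R$ therefore has weight
$$ \rho(\fn_c)-\rho(\fu_c)+\rho(\fu_n)-\rho(\fn_n)=\Lambda'-\Lambda, $$
while $\CC_{-\Lambda}$ contributes $\Lambda$. As $\overline Q_c$ is connected, this proves the claim.
\end{proof}

\section{Theta correspondence vs.\ translation functors}

We define an algebraic and an analytic theta lift, relate the second to the Plancherel formula, and show that both commute with translation functors.

\subsection{The two lifts}

For a $(\fg,K)$-module $\pi$ of finite length, let $\Theta(\pi)$ be the $(\fg',K')$-module of $\fg$-coinvariants in $\Pi\otimes\pi$. The discrete series, their limits and the unitarily induced representations in the Plancherel formula of $G$ are self-dual, since $-1$ lies in the Weyl groups of $K$ and $G$. For them, $\Theta$ is the usual big theta lift. If $\pi$ has infinitesimal character $\lambda$, then $\Theta(\pi)$ has infinitesimal character $\lambda+\rho_0$.

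Suppose that $G$ is compact, or that the matrix coefficients of $\pi$ are bounded on the positive chamber by a polynomial times $e^{-\rho+2\eps_1}$. This holds for tempered representations and for their tensor products with $V$. Since $\rho\le3\eps_1$ on the chamber, Lemma~\ref{lem:decay} shows that
\begin{equation}\label{eq:pairing}
\langle u\otimes v,u'\otimes v'\rangle=\int_G\langle gu,u'\rangle\langle gv,v'\rangle\,dg
\end{equation}
converges absolutely and pairs $\Pi\otimes\pi$ with $\Pi^\vee\otimes\pi^\vee$. Let $\theta(\pi)$ be the quotient of $\Pi\otimes\pi$ by the radical of this pairing. It is a quotient of $\Theta(\pi)$, and it is additive in $\pi$.

\begin{proposition}\label{prop:abstract}
We have $\Pimin|_{G\times G'}\simeq\int^\oplus_{\widehat G}\pi\boxtimes\mathcal H_\pi\,d\pi$, where for almost all $\pi$ the module $\theta(\pi)$ is a dense $(\fg',K')$-submodule of the unitary representation $\mathcal H_\pi$. If it is admissible, it is the Harish-Chandra module of $\mathcal H_\pi$.
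\end{proposition}

\begin{proof}
By Lemma~\ref{lem:decay}, the matrix coefficients of $\Pi$ restrict to Harish-Chandra Schwartz functions on $G$. So $\Pimin|_G$ is contained in a multiple of $L^2(G)$, and $\Pimin\simeq\int^\oplus\overline\pi\boxtimes\mathcal H_\pi\,d\pi$ for some unitary representations $\mathcal H_\pi$ of $G'$.

View the components of $u\in\Pi$ as Hilbert--Schmidt operators $u_\pi:\pi\to\mathcal H_\pi$. Comparing $(gu|u')=\int(gu_\pi|u'_\pi)\,d\pi$ with Harish-Chandra's inversion formula gives
$$ (u_\pi v|u'_\pi v')=\int_G(gu|u')(gv|v')\,dg $$
for almost all $\pi$. Since $\Pi$ is dense and of countable dimension, the map $u\otimes v\mapsto u_\pi v$ is $(\fg',K')$-equivariant with dense image for almost all $\pi$. Its kernel is the radical of \eqref{eq:pairing}.
\end{proof}

Discrete series have positive Plancherel measure, so the proposition applies to each of them.

\subsection{Intertwining operators}

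Let $(a_i)$ and $(a_j')$ be orthonormal bases of $V$ and $V'$. Using the action of $V\otimes V'\subseteq\fe$ on $\Pi$, define $(\fg\oplus\fg')$-equivariant maps
\begin{align*}
\Phi&:V\otimes\Pi\to V'\otimes\Pi, & \Phi(v\otimes u)&=\textstyle\sum_ja_j'\otimes(v\otimes a_j')u,\\
\Psi&:V'\otimes\Pi\to V\otimes\Pi, & \Psi(v'\otimes u)&=\textstyle\sum_ia_i\otimes(a_i\otimes v')u.
\end{align*}
The center $Z(\fg\oplus\fg')$ acts on both tensor products and commutes with $\Phi$ and $\Psi$. We write elements of $Z(\fg)$ as invariant polynomials in $\lambda$ and consider the central elements
$$ D=C'-C,\qquad z=C-(D-4)^2-3,\qquad y=D\prod_{i=1}^3\big((D-3)^2-\lambda_i^2\big). $$
Since $C=(\lambda_i-\lambda_j)^2+3\lambda_i\lambda_j$ for $i\neq j$, we have
\begin{equation}\label{eq:bfunction}
z=3(\lambda_i-2)(\lambda_j+2)\qquad\text{when }D=d_{ij}.
\end{equation}

\begin{lemma}[Key Lemma]\label{lem:key}
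There is a constant $c\ne0$ such that:
\begin{enumerate}[(1)]
\item $\Psi\Phi=cz$ on $V\otimes\Pi$;
\item $yz(\Phi\Psi-cz)=0$ on $V'\otimes\Pi$;
\item $y\prod_{i\ne j}(D-d_{ij})=0$ on $V'\otimes\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are identities in $\End(V)\otimes A$ and $\End(V')\otimes A$. So we may assume that $\Pi$ is the module of Fact~\ref{fact:HPS}. Write $\pi_\lambda=\pi_{(-,-),\lambda}$. If $\lambda$ and $\mu$ are regular dominant and differ by a short root, then $\pi_\lambda$ is a direct summand of $V\otimes\pi_\mu$, by the translation principle~\cite{Zuc77}.

(1) The part $A_{\le2}$ of degree at most two is $\CC\oplus\fe\oplus W$, where $S^2\fe=\CC\oplus\mathbf{3875}\oplus W$. Under $\fg\oplus\fg'$ one has (see \cite{MP81})
$$ \mathbf{3875}=(1,1)+(27,1)+(1,324)+(7,26)+(27,26)+(14,52)+(7,273). $$
By \eqref{eq:tits}, $(S^2\fe)^{\fg'}=S^2\fg\oplus\CC\oplus S^2V$. Hence the $\fg$-module $A_{\le2}^{\fg'}$ is $\CC\oplus\fg\oplus S^2\fg$, with constituents of dimensions $1,14,1,27,77$. The constituents of $\End(V)$ have dimensions $1,7,14,27$. So the invariants in $\End(V)\otimes A_{\le2}$ form a space of dimension four.

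By \eqref{eq:casimir}, $D$ acts on $V\otimes\Pi$ by an element of $\End(V)\otimes A_{\le1}$. The joint eigenvalues of $C$ and $D$ are Zariski dense in $\CC^2$. Thus $1,C,D,D^2$ is a basis of the invariants, and $\Psi\Phi$ is a linear combination of these elements.

Take $\lambda=[n,2]$ and $\mu=[n,3]$ with $n\ge4$. Then $\pi_\lambda\boxtimes F_\mu$ is a summand of $V\otimes\Pi$. It is killed by $\Phi$, because $\pi_\lambda$ does not occur in $V'\otimes\Pi$. On this summand $D=n+5$, and $z=0$ by \eqref{eq:bfunction}. So the linear combination vanishes at infinitely many points of the parabola $z=0$, and hence $\Psi\Phi=cz$.

The partial trace of $\Psi\Phi$ over $V$ is a non-zero multiple of the Casimir element of $\fe$ minus those of $\fg$ and $\fg'$. By \eqref{eq:casimir}, it is a constant plus a non-zero multiple of $C$. Therefore $c\ne0$.

(2) and (3) The module $V'\otimes\Pi$ is a direct sum of irreducible modules $\pi_\lambda\boxtimes F$ with $F\subseteq V'\otimes F_\lambda$. On each of them, $D$ acts by one of the numbers \eqref{eq:list}. This proves (3).

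Consider a summand on which $yz\ne0$. Then $F=F_\mu$ with $\mu=\lambda+\eps_{ij}$, and the summand has multiplicity one. It also occurs in $V\otimes\Pi$, where $\Phi$ is injective on it by (1). So it lies in the image of $\Phi$. But $(\Phi\Psi-cz)\Phi=0$ by (1).
\end{proof}

For a module $X$ over $\fg$ or $\fg'$, let $[X]_\mu$ be the generalized eigenspace of $C$ or $C'$ for the eigenvalue $\frac12|\mu|^2$.

\begin{theorem}\label{thm:translation}
Let $\pi$ have infinitesimal character $\lambda$, and let $\mu=\lambda+\eps_{ij}$. Assume that $d_{ij}$ is different from $0$ and from all $3\pm\lambda_l$. Then
$$ \Theta([V\otimes\pi]_\mu)\simeq[V'\otimes\Theta(\pi)]_\mu . $$
If $\pi$ is tempered, the same holds for $\theta$.
\end{theorem}

\begin{proof}
Tensoring with $\pi$ and taking coinvariants, $\Phi$ and $\Psi$ induce maps between $\Theta(V\otimes\pi)$ and $V'\otimes\Theta(\pi)$. On both, $Z(\fg)$ now acts by evaluation at $\lambda$, and $D=C'-\frac12|\lambda|^2$. By \eqref{eq:casimir}, the action of $C'$ on $\Theta(V\otimes\pi)$ is induced by that of $C$ on $V\otimes\pi$. So the two modules in the statement are the generalized eigenspaces of $D$ for $d_{ij}$.

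By assumption, $y$ is invertible on them. So is $z$, by \eqref{eq:bfunction}: the equalities $\lambda_i=2$ and $\lambda_j=-2$ would mean $d_{ij}=3-\lambda_j$ and $d_{ij}=3+\lambda_i$. By Lemma~\ref{lem:key}, both $\Psi\Phi$ and $\Phi\Psi$ are invertible on these spaces.

On smooth vectors, $\Phi$ and $\Psi$ commute with $G$. Their transposes are $-\Psi$ and $-\Phi$ for $\Pi^\vee$. Hence they respect the radicals of \eqref{eq:pairing}, and the same argument applies to $\theta$.
\end{proof}

\begin{corollary}\label{cor:translation}
Let $\lambda$ be dominant integral and $N$ large. There is an exact functor $\mathcal F$ on $(\fg',K')$-modules which maps $\Theta(\pi_{s,N\rho})$, $\theta(\pi_{s,N\rho})$ and $\sigma_{s,N\rho}$ to $\Theta(\pi_{s,\lambda})$, $\theta(\pi_{s,\lambda})$ and $\sigma_{s,\lambda}$. Here we consider modules on which $C'$ acts locally finitely.
\end{corollary}

\begin{proof}
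Go from $N\rho=[2N,N]$ to $\lambda$ by first lowering the second coordinate and then the first. Each step has the form $\kappa\to\mu=\kappa+\eps_{3j}$, with $j\in\{1,2\}$, $\kappa_1>\kappa_2\ge0$ and $\kappa_j>0$.

We claim that $d_{3j}$ differs from the other twelve numbers \eqref{eq:list} for $\kappa$. It is negative, and it is smaller than $3+\kappa_3$, the least of the numbers $3\pm\kappa_l$. Moreover, $d_{31}$ is smaller than all other $d_{il}$, and if $\kappa_2>0$, then $d_{32}$ is smaller than the remaining four. This proves the claim.

In particular, Theorem~\ref{thm:translation} applies. Next, filter $V$ by $\fb$-submodules and $V'$ by $\fq$-submodules, and use the tensor identity for cohomological induction. By the claim, only the weight $\eps_{3j}$ contributes to the generalized eigenspaces. Hence $[V\otimes\pi_{s,\kappa}]_\mu\simeq\pi_{s,\mu}$ and $[V'\otimes\sigma_{s,\kappa}]_\mu\simeq\sigma_{s,\mu}$. Take for $\mathcal F$ the composition of the functors $[V'\otimes{-}]_\mu$.
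\end{proof}

\section{The explicit correspondence}

We now compute the lifts, first in the discrete and then in the continuous spectrum.

\subsection{The discrete spectrum}

\begin{lemma}\label{lem:upper}
For $\lambda=N\rho$ with $N$ large, the multiplicity of every $K'$-type in $\Theta(\pi_{s,\lambda})$ is at most its multiplicity in $\sigma_{s,\lambda}$.
\end{lemma}

\begin{proof}
In this proof, $\Ind$ denotes algebraic induction. Realize $\pi_{s,\lambda}\simeq\pi_{s,\lambda}^\vee$ as the sections of a twisted $\mathcal D$-module supported on the closed orbit $K/B_c$ (see \cite{HMSW87}), filtered by the order of normal derivatives. The variety $K\times^{B_c}\fn_n$ is projective over $\fg_n$, and $\CC_{-\rho}$ defines an ample line bundle on it. By Serre's vanishing theorem, for large $N$ the associated graded $S(\fg_n)$-module is
$$ M=\Ind_{B_c}^K\big(S(\fg_n/\fn_n)\otimes\CC_{-\Lambda}\big). $$
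For the tensor product filtration, $\gr\Theta(\pi_{s,\lambda})$ is a quotient of $(R\otimes_{S(\fg_n)}M)^K$.

The natural map
$$ R\otimes_{S(\fg_n)}M\to\Ind_{B_c}^K(R/\fn_nR\otimes\CC_{-\Lambda}) $$
would be an isomorphism for a free $S(\fe_n)$-module in place of $R$. Applying Serre's theorem to a finite presentation of $R$, we see that it is an isomorphism for large $N$. It therefore suffices to bound
$$ E_N=(R/\fn_nR\otimes\CC_{-\Lambda})^{B_c}, $$
a space of sections of a coherent sheaf on $Z$.

Consider the sections supported outside $Z^\circ$. Their sum over all $N$ is a finitely generated module over the finitely generated algebra $\bigoplus_N(\CC[Z]\otimes\CC_{-N\rho})^{B_c}$. Indeed, both consist of the $K$-invariant sections of ample twists of a coherent sheaf on $K\times^{B_c}Z$. By Lemma~\ref{lem:unstable}, the elements of positive degree act nilpotently on this module, so it vanishes in large degrees. Thus restriction to $Z^\circ$ is injective on $E_N$ for large $N$. If there is no $\fq$ of sign $-s$, we conclude that $E_N=0$.

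Otherwise, filter the homogeneous components of $E_N$ by the order of vanishing along $\calS$. If a homogeneous section vanishes to infinite order, its support is a closed $T$-stable cone disjoint from $\calS$. By Proposition~\ref{prop:geometry}~(1), the section is zero. By parts (2) and (3) of that proposition, the associated graded space embeds into
$$ \Ind_{\overline Q_c}^{K'}\big(S(\bar\fu_n^*)\otimes\CC_{\Lambda'}\big). $$
Here sections of different homogeneous degrees stay independent, because $\calS$ is stable under dilations. For large $N$ the higher cohomology vanishes, again by Serre's theorem. The last display is then Blattner's formula for $\sigma_{s,\lambda}$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If there is a $\fq$ of sign $-s$, then $\theta(\pi_{s,N\rho})\ne0$ for large $N$.
\end{lemma}

\begin{proof}
Take the weight vectors to be orthonormal for the compact forms, and put $x=2\bar v_1\otimes\bar v_1'+\bar v_2\otimes\bar v_2'\in Y$. Let $x^*$ be its adjoint. The compact form of $E_8$ is transitive on $\PP\calO$, so $x$, $x^*$ and $[x,x^*]$ span a copy of $\mathfrak{sl}_2$. For a suitable real $r\ne0$, the element
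$$ \xi=x+x^*+ir[x,x^*] $$
is real and nilpotent, and its orbit is the Kostant--Sekiguchi correspondent of $Y\setminus\{0\}$. By \cite{SV00}, $\xi$ lies in the wave front set of $\Pimin$.

For $X\in\fg$, the Killing form of $X$ and $[x,x^*]$ is a fixed multiple of
$$ (Xx|x)=4(X\bar v_1|\bar v_1)+(X\bar v_2|\bar v_2). $$
So $\xi_\fg$ is a non-zero real multiple of $i[4,1]$. It is regular elliptic and, as $-1$ lies in the Weyl group of $K$, it belongs to the chamber of sign $s$.

The wave front set of $\Pimin|_G$ contains the projection of that of $\Pimin$ \cite{How81}. For a unitary representation weakly contained in $L^2(G)$, the wave front set is the asymptotic cone of the coadjoint orbits attached to its support \cite[Theorem 1.2]{HHO16}. Hence the support of $\Pimin|_G$ contains a discrete series $\pi_{s,\lambda}$. It is isolated in the tempered dual, so $\theta(\pi_{s,\lambda})\ne0$. Now apply Corollary~\ref{cor:translation}.
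\end{proof}

\begin{theorem}\label{thm:discrete}
For every dominant integral $\lambda$ we have $\Theta(\pi_{s,\lambda})=\theta(\pi_{s,\lambda})\simeq\sigma_{s,\lambda}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:translation}, we may assume $\lambda=N\rho$ with $N$ large. By Lemma~\ref{lem:upper}, we may assume that $\fq$ exists. Then $\theta(\pi_{s,\lambda})$ is non-zero, unitary and admissible, so it has an irreducible summand $X$.

Both $X$ and the irreducible unitary module $\sigma_{s,\lambda}$ have the infinitesimal character of $F_\lambda$. By Lemma~\ref{lem:upper}, the lowest $K'$-type of $X$ occurs in $\sigma_{s,\lambda}$. Fact~\ref{fact:VZ} gives $X\simeq\sigma_{s,\lambda}$. By Lemma~\ref{lem:upper} again, $X$ accounts for all $K'$-types of $\Theta(\pi_{s,\lambda})$.
\end{proof}

\subsection{Irreducibility}\label{sec:irr}

Let $\fq_1\supseteq\fq$ be the stabilizer of $\CC v_1'$. Its Levi factor is $\CC\oplus\mathfrak{so}_7$, with the real form listed in Section~\ref{sec:tables}. In this subsection we use standard coordinates for $F_4$, in which $\eps_1=(1;0,0,0)$ and $\omega=\eps_2-\frac12\eps_1=(0;\frac12,\frac12,\frac12)$. The parabolic subalgebra $\fq\cap\mathfrak{so}_7$ has Levi factor $\mathfrak{gl}_3$. We put
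$$ \Xi_k=A_{\fq\cap\mathfrak{so}_7}((k-3)\omega)\qquad(k\ge1). $$
This module is in the weakly fair range and has infinitesimal character $(\frac k2+1,\frac k2,\frac k2-1)$.

We use the following consequence of Parthasarathy's formula~\cite{Par72}.

\begin{lemma}\label{lem:dirac}
Consider a quaternionic simple group with maximal compact subgroup locally isomorphic to $\SU(2)\times M$, and with non-compact part $\CC^2\otimes\CC^{2r}$. Let $\beta_0$ be the positive root of $\SU(2)$, and $\rho_c$ the half-sum of the positive compact roots. Let $\gamma$ be the highest weight of a $K$-type of an irreducible module $X$ for which $m=\langle\gamma,\beta_0^\vee\rangle$ is minimal. If $m\ge r$, then $\gamma-\frac r2\beta_0+\rho_c$ has the same length as the infinitesimal character of $X$.
\end{lemma}

\begin{proof}
The spin module $S^+\oplus S^-$ contains $S^r\CC^2\boxtimes\CC$ once, say in $S^+$. Its other $\SU(2)$-types are $S^j\CC^2$ with $j<r$. So the type $\gamma-\frac r2\beta_0$ occurs in $X\otimes S^+$ but not in $X\otimes S^-$. The Dirac operator vanishes on it, and the formula for its square gives the claim.
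\end{proof}

\begin{lemma}\label{lem:Xi}
For $\Spin(7)$, the module $\Xi_k$ is zero if $k\le2$ and irreducible otherwise. For $\Spin(6,1)$, $\Spin(5,2)$ and $\Spin(4,3)$ it is irreducible, except that $\Xi_1$ for $\Spin(5,2)$ is the sum of the scalar lowest weight modules of weights $2$ and $3$.
\end{lemma}

\begin{proof}
The compact case is the Borel--Weil--Bott theorem. In the other cases, the non-compact roots of the nilradical and the bottom layer weight are as follows.
\begin{center}
\begin{tabular}{c|c|c}
$\Spin(6,1)$ & $e_1,\ e_2,\ e_3$ & $\frac12(k-1,k-1,k-1)$\\
$\Spin(5,2)$ & $e_1+e_3,\ e_2+e_3,\ e_3$ & $\frac12(k-1,k-1,k+3)$\\
$\Spin(4,3)$ & $e_1,\ e_2,\ e_1+e_3,\ e_2+e_3$ & $\frac12(k+1,k+1,k+1)$
\end{tabular}
\end{center}
These weights are dominant for the compact roots, so $\Xi_k\ne0$. For $k\ge2$ we are in the weakly good range, and $\Xi_k$ is irreducible. Let $k=1$, and recall that $\Xi_1$ is unitary.

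For $\Spin(6,1)$, Blattner's formula gives the $K$-types $(n,0,0)$, $n\ge0$, each once. Every irreducible summand is infinite-dimensional, and the Lie algebra changes $n$ by at most one. So every summand contains all large $n$, and there is only one.

For $\Spin(5,2)$, the $K$-types are $(j,0,n+2)$, $0\le j\le n$, each once. The weights $2$ and $3$ exceed the Wallach point $\frac32$, so the corresponding scalar generalized Verma modules are irreducible. They contain the types with $n-j$ even and odd, respectively. The type $(0,0,2)$ generates the first module, and $(0,0,3)$ generates the second one in its complement.

For $\Spin(4,3)$, all $K$-types $(a,b,c)$ satisfy $a\ge b\ge1$ and $c\ge1$, and $a\ge2$ except for $(1,1,1)$. Suppose that a summand does not contain $(1,1,1)$. Lemma~\ref{lem:dirac}, with $r=3$ and $\beta_0=e_1+e_2$, gives a type with $a\ge2$ and
$$ (a-\tfrac12)^2+(b-\tfrac32)^2+(c+\tfrac12)^2=\tfrac{11}4. $$
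This is impossible. Since $(1,1,1)$ has multiplicity one, $\Xi_1$ is irreducible.
\end{proof}

For $\Spin(4,3)$ there are two classes of $\vartheta$-stable parabolic subalgebras with Levi factor $\mathfrak{gl}_3$. They correspond to isotropic lines in the two definite halves of the spin module. The resulting modules $\Xi_k$ are inequivalent, with lowest $K$-types $\frac{k+1}2(1,\pm1,1)$.

\begin{proposition}\label{prop:irreducible}
Let $\lambda_1>\lambda_2>0$, and assume that there is a $\fq$ of sign $-s$.
\begin{enumerate}[(1)]
\item If $G'$ is not split, $s_1=-$ and $\lambda_2\le2$, then $\sigma_{s,\lambda}=0$.
\item If $G'$ is split, $s_1=+$, $\lambda_2=1$ and $(s,\lambda)\ne((+,+),\rho)$, then $\sigma_{s,\lambda}$ is the sum of two inequivalent irreducible modules.
\item In all other cases, $\sigma_{s,\lambda}$ is irreducible.
\end{enumerate}
For a fixed dual pair, modules with different $(s,\lambda)$ have no common constituent.
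\end{proposition}

\begin{proof}
Put $k=\lambda_2$. By induction in stages, $\sigma_{s,\lambda}$ is cohomologically induced from $\fq_1$ and a twist of $\Xi_k$ by a character. The infinitesimal character is
\begin{equation}\label{eq:infchar}
(\lambda_1+\tfrac k2;\ \tfrac k2+1,\ \tfrac k2,\ |\tfrac k2-1|).
\end{equation}
This induction is in the good range unless $\lambda=\rho$, where it is weakly good. Statement (1) follows from Lemma~\ref{lem:Xi}. In all other cases $\Lambda'$ is $K'$-dominant (see Section~\ref{sec:tables}), so $\sigma_{s,\lambda}\ne0$. Fact~\ref{fact:coh} and Lemma~\ref{lem:Xi} now give (2) and (3), except when $G'$ is split, $s_1=+$ and $\lambda=\rho$.

If $s=(+,-)$, the two summands of $\Xi_1$ have bottom layers $(4;0,0,0)$ and $(4;0,0,1)$. Both are $K'$-dominant, so both summands survive.

If $s=(+,+)$, then $\Lambda'=4\beta_0$, and all roots of $\fu_n$ have value $1$ on $\beta_0^\vee$. Apply Lemma~\ref{lem:dirac} with $r=7$. The summand containing $\Lambda'$ shows that the infinitesimal character has length $|\frac12\beta_0+\rho_c|$. Any other summand would have $m\ge9$ and would give a greater length. So $\sigma_{s,\rho}$ is irreducible.

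Finally, the weight \eqref{eq:infchar} is dominant and determines $\lambda$. For fixed $\lambda$, different values of $s_1$ give non-conjugate $\fq_1$. Two signs with the same $s_1$ contribute to the same dual pair only for $\Spin(4,3)$, where the two modules $\Xi_k$ are inequivalent. The last assertion thus follows from Fact~\ref{fact:coh}~(2).
\end{proof}

\subsection{The continuous spectrum}

Let $G$ be split, and use real special flags to define $\eps_1,\eps_2$ and the parabolic subgroups $P_1$, $P_2$ and $P_0=P_1\cap P_2$. In $G'$, the subgroup $P_1'$ exists if $G'$ is non-compact, while $P_2'$ and $P_0'$ exist only if $G'$ is split. The groups $P_0$ and $P_0'$ map onto $(\RR^\times)^2$, and $P_2$ and $P_2'$ map onto $\GL(2,\RR)$. In the Levi factors of $P_0'$ and $P_2'$, the kernel is $\SL(3,\RR)$.

The continuous spectrum of $L^2(G)$ consists of the representations $I_p$ below, with $k\ge1$ and imaginary $\nu$. Induction is normalized.
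\begin{align*}
I_0(\delta,\nu)&=\Ind_{P_0}^G(\delta\otimes e^\nu), & I_0'(\delta,\nu)&=\Ind_{P_0'}^{G'}(\delta\otimes e^\nu), & \nu&\in\ft^*,\\
I_1(k,\nu)&=\Ind_{(P_1)_0}^G(\tau_k\otimes e^\nu), & I_1'(k,\nu)&=\Ind_{(P_1')_0}^{G'}(\Xi_k\otimes e^\nu), & \nu&\in\CC[1,0],\\
I_2(k,\nu)&=\Ind_{P_2}^G(\tau_k^\pm\otimes e^\nu), & I_2'(k,\nu)&=\Ind_{P_2'}^{G'}(\tau_k^\pm\otimes e^\nu), & \nu&\in\CC[1,1].
\end{align*}
Here $\delta$ is a character of $\{\pm1\}^2$, and $\tau_k^\pm$ is the representation of $\SL^\pm(2,\RR)$ induced from $\tau_k$. We set $I_p'=0$ if $P_p'$ does not exist. The infinitesimal characters of $I_0,I_1,I_2$ are
$$ \lambda=\nu,\qquad\lambda=[-\tfrac k2,k]+\nu,\qquad\lambda=[\tfrac k2,-\tfrac k2]+\nu, $$
and that of $I_p'$ is $\lambda+\rho_0$.

For $F_{4(-20)}$, the group $P_1'$ is connected. For $F_{4(4)}$ it has a second component, which acts on the spin module with negative similitude factor and so interchanges the two choices of $\Xi_k$. In both cases, $I_1'(k,\nu)$ is zero or induced from an irreducible representation of $P_1'$, and it does not depend on the choice.

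\begin{fact}[{see \cite[Theorem 16.10]{Kna86}}]\label{fact:real}
Every irreducible unitary representation of $G'$ has the form $\Ind_{MAN}^{G'}(X_0\otimes e^\nu)$. Here $\nu$ is imaginary with centralizer $MA$, and $X_0$ is an irreducible unitary representation of $M$ with real infinitesimal character. Conversely, all these representations are irreducible, and their equivalence classes correspond to the conjugacy classes of the data $(X_0,\nu)$.
\end{fact}

Schmid's character identities (see \cite[Chapter XII]{Kna86}), applied to the non-compact simple roots, read
\begin{equation}\label{eq:schmid}
\begin{aligned}
I_1(2m,0)&\simeq\pi_{(+,-),[m,m]}\oplus\pi_{(-,+),[m,m]},\\
I_2(2m,0)&\simeq\pi_{(-,+),[m,0]}\oplus\pi_{(-,-),[m,0]},\\
I_0(\delta,0)&\simeq\pi_{(-,+),0}\qquad(\delta\ne1).
\end{aligned}
\end{equation}
The last line is the case $m=0$ of the second one, as the three non-trivial $\delta$ are conjugate.

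Let $\pi_\nu$ be one of the families $I_p$, realized on a fixed space $I$. Let $\calT$ be the tube of those $\nu$ whose real part lies in the interior of the convex hull of the $2\eps_{ij}$. The matrix coefficients of $\pi_\nu$ are dominated by the spherical function with parameter $\operatorname{Re}\nu$. So \eqref{eq:pairing} converges for $\nu\in\calT$ and is holomorphic there.

We call a subset of $\calT$ \emph{thin} if it lies in a countable union of proper analytic subsets. A thin set meets each translate of the imaginary subspace in a null set.

\begin{lemma}\label{lem:families}\leavevmode
\begin{enumerate}[(1)]
\item Suppose that $\Theta(\pi_0)=\theta(\pi_0)$ is admissible. Then, outside a thin set, $\theta(\pi_\nu)$ has the same $K'$-multiplicities as $\theta(\pi_0)$.
\item Let $\sigma_\nu$ be a finite direct sum of families $I_p'$. If $\theta(\pi_\nu)\simeq\sigma_\nu$ on a set which is not thin, then this holds for almost all imaginary $\nu$.
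\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $K'$-type. The dimension of its isotypic component in $\theta(\pi_\nu)$ is the rank of a holomorphic family of pairings between spaces of countable dimension. This rank attains its supremum outside a thin set.

(1) The action of $\fg$ on $I$ is polynomial in $\nu$. Let $E$ be the given isotypic component of the $\fg$-coinvariants in $\Pi\otimes I\otimes\CC[\nu]$, and let $\mathfrak m\subseteq\CC[\nu]$ be the maximal ideal of $0$. Then $E/\mathfrak mE$ is the isotypic component of $\Theta(\pi_0)$, say of dimension $r$.

For every $n$, the module $E/\mathfrak m^nE$ is generated by $r$ elements. So every minor of size $r+1$ of the pairing vanishes to infinite order at $0$, and hence identically. The rank is thus at most $r$ everywhere, and it equals $r$ at $0$.

(2) By assumption, the supremum of the rank is the dimension of the isotypic component of $\sigma_\nu$. Choose vectors $w_a,w_b'$ giving a non-zero minor of this size. The trace of $X\in U(\fg')^{K'}$ on the isotypic component of $\theta(\pi_\nu)$ is then, outside a thin set,
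$$ \operatorname{tr}\big((\langle Xw_a,w_b'\rangle_\nu)\cdot(\langle w_a,w_b'\rangle_\nu)^{-1}\big). $$
This function is meromorphic in $\nu$. It agrees with the corresponding trace for $\sigma_\nu$ on a set which is not thin, hence identically. These traces determine the composition factors of an admissible module. For almost all imaginary $\nu$ both modules are unitary, so they are isomorphic.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $\nu$ be imaginary and generic, and let $k\ge5$. Every irreducible unitary quotient $X$ of $\Theta(I_p(k,\nu))$, $p=1,2$, is isomorphic to $I_p'(k,\nu)$. Every irreducible unitary quotient $X$ of $\Theta(I_0(\delta,\nu))$ is isomorphic to some $I_0'(\delta',\nu)$.
\end{lemma}

\begin{proof}
The infinitesimal character of $X$ is $\lambda+\rho_0$. By Fact~\ref{fact:real}, $P_p'$ exists and $X=\Ind_{P_p'}^{G'}(X_0\otimes e^\nu)$, where $X_0$ is unitary with infinitesimal character $\lambda-\nu+\rho_0$.

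For $p=0,2$, let $X_1$ be an irreducible constituent of $X_0|_{\SL(3,\RR)}$. For $p=1$, apply Fact~\ref{fact:VZ} to a constituent of $X_0$ under the identity component. It is cohomologically induced from a Levi subalgebra whose roots are orthogonal to $(k-3)\omega$. By induction in stages, it is induced from an irreducible unitary module $X_1$ for $\mathfrak{gl}_3$. In all cases, $X_1$ has infinitesimal character $\rho_0$ on $\mathfrak{sl}_3$.

Suppose that $\mathfrak{sl}_3$ acts non-trivially on $X_1$. Then $X_1$ is infinite-dimensional, so its translate to one of the two walls is non-zero. Let $E$ be the $\fl$-constituent of $V'$ with weights $-f_3-\eta$. Then $E\otimes X_1$ has a constituent with $\mathfrak{sl}_3$-infinitesimal character $\rho_0-\eta$, where $\langle\rho_0,\eta\rangle\in\{0,2\}$. Inducing it gives a constituent of $V'\otimes X$ on which
$$ D=-\lambda_3\pm1. $$
For $p=1$ this constituent is non-zero because, for $k\ge5$, all the cohomological inductions involved are in the good range.

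By Lemma~\ref{lem:key}~(3), the eigenvalues of $D$ on $V'\otimes X$ belong to the list \eqref{eq:list}. For $p=0,2$, the only entry with the imaginary part of $-\lambda_3$ is $-\lambda_3+3$. For $p=1$, these entries are $-\lambda_3+a$ with $a\in\{3,3-k,1-2k,1+k\}$. This is a contradiction.

So $X_1$ is trivial on $\mathfrak{sl}_3$. For $p=0$, $X_0$ is therefore a character $\delta'$. For $p=1$, it contains $\Xi_k$. For $p=2$, it is a unitary representation of $\SL^\pm(2,\RR)$ with infinitesimal character $k$, hence equal to $\tau_k^\pm$.
\end{proof}

\begin{theorem}\label{thm:continuous}
For all $\delta$, all $k\ge1$ and almost all imaginary $\nu$,
$$ \theta(I_0(\delta,\nu))\simeq I_0'(\delta,\nu)\qquad\text{and}\qquad\theta(I_p(k,\nu))\simeq I_p'(k,\nu)\quad(p=1,2). $$
\end{theorem}

\begin{proof}
We first treat the families in \eqref{eq:schmid}, with $m\ge3$. By Theorem~\ref{thm:discrete} and Lemma~\ref{lem:families}~(1), for almost all imaginary $\nu$ the lift is unitary and has the $K'$-types of the corresponding sum of modules $\sigma_{s,\lambda}$. It is thus a finite direct sum of the representations in Lemma~\ref{lem:shape}. If $P_p'$ does not exist, it is zero. Assume that $P_p'$ exists.

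For $p=1,2$ it suffices to find a $K'$-type of multiplicity one. Note that if $\Lambda'=[a,b]$ with $a\ge b\ge0$, then all other $K'$-types of $\sigma_{s,\lambda}$ have longer highest weights, by Fact~\ref{fact:coh}~(1).

For $p=1$, the two weights $\Lambda'$ are $[m+2,m-1]$ and $[m,m+1]$ if $G'$ is split, and $[m,m-3]$ and $[m-2,m-1]$ otherwise. All are $K'$-dominant. In each pair, the observation applies to the first weight, and the second weight is shorter. So the second occurs exactly once.

For $p=2$, both weights have coordinates $[m,1]$. They give different $K'$-types, since they define non-conjugate parabolic subalgebras. So each occurs exactly once.

Now let $p=0$ and $\delta\ne1$. The lift is $\bigoplus_{\delta'}n_{\delta'}I_0'(\delta',\nu)$, and by Lemma~\ref{lem:families}~(2) the multiplicities are constant almost everywhere. Here $\Lambda'=[0,1]$ occurs once, and the trivial $K'$-type does not occur. Hence $n_1=0$. The three non-trivial $\delta'$ are conjugate and give the same $K'$-types, so the lift is $I_0'(\delta',\nu)$ for a single $\delta'\ne1$.

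Let $w$ be the reflection in a short root which fixes $\delta$. It interchanges the other two non-trivial characters. From $I_0(\delta,w\nu)\simeq I_0(\delta,\nu)$ we get $I_0'(\delta',w\nu)\simeq I_0'(\delta',\nu)$ for almost all $\nu$. By Fact~\ref{fact:real}, $w\delta'=\delta'$. Thus $\delta'=\delta$.

The remaining families are reached by translation. Use the weight $\eps_{ij}=\eps_{13}$, $\eps_{12}$ or $\eps_{23}$ for $p=0$, $1$ or $2$, respectively. For generic $\nu$ and $k\ge2$, the number $d_{ij}$ differs from the other twelve entries of \eqref{eq:list}. For $p=1$ this was computed in the proof of Lemma~\ref{lem:shape}. For $p=2$, the only other entry with the imaginary part of $d_{23}$ is $d_{13}=d_{23}+k$. Filtering $V$ and $V'$ as in Corollary~\ref{cor:translation}, we see that the two translation functors change the parameters of $I_p$ and $I_p'$ in the same way:
\begin{align*}
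(\delta,\nu)&\mapsto(\delta\cdot\operatorname{sgn}\eps_1,\nu+\eps_1) && (p=0),\\
(k,\nu)&\mapsto(k-1,\nu+[\tfrac12,0]) && (p=1),\\
(k,\nu)&\mapsto(k-1,\nu+[\tfrac12,\tfrac12]) && (p=2).
\end{align*}
Theorem~\ref{thm:translation} gives the assertion for the new family almost everywhere on a translate of the imaginary subspace inside $\calT$. By Lemma~\ref{lem:families}~(2), it then holds for almost all imaginary $\nu$. This covers $\delta=1$ and, by descending induction, all $k\ge1$.
\end{proof}

\begin{corollary}\label{cor:continuous}
Outside a null set, the lifts in the continuous spectrum are irreducible or zero. The non-zero ones are pairwise inequivalent and do not occur in the lift of a discrete series.
\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:real} and Lemma~\ref{lem:Xi}. The normalizers of the Levi factors of $P_p$ and $P_p'$ act on the parameters through the same group. This is the Weyl group of $G_2$ for $p=0$, and $\nu\mapsto\pm\nu$ for $p=1,2$. The lifts of discrete series have real infinitesimal character.
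\end{proof}

Together with Proposition~\ref{prop:abstract}, this completes the proofs of Theorems~\ref{thmA} and~\ref{thmB}.

\section{Tables}\label{sec:tables}

For each sign $s$ we list the two dual pairs which have a $\fb$ of sign $s$ and a $\fq$ of sign $-s$. We also give the real form of $\mathfrak{so}_7\subseteq\fq_1$ and the shift $\Lambda'-\lambda=\rho(\fu_n)-\rho(\fu_c)$.

These data are computed from the eigenvalues of $t'$ on the $21$ root spaces of $\fu$. Let $\chi$ take the values $1,1,1$ on the three weights $\eta_1,\eta_2,\eta_3$ if $G'$ is not split, and $1,-1,-1$ if $G'$ is split. The long roots $2f_1-\eta$, $2f_2-\eta$ and $-2f_3+\eta$ have eigenvalue $\chi(\eta)$. For the short roots, the eigenvalues are as follows.
\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$\eps_1$ & $\eps_2$ & $\eps_{12}$ & $f_1+\eta$ & $f_2+\eta$ & $-f_3-\eta$\\
\hline\hline
$-s_1$ & $-s_2$ & $s_1s_2$ & $-s_2\chi(\eta)$ & $-s_1\chi(\eta)$ & $s_1s_2\chi(\eta)$\\
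\hline
\end{tabular}
\end{center}
In particular, a weight $[a,b]$ with $a,b\ge0$ is $K'$-dominant if $a\ge b$ or $s_1\ne s_2$. Below, a superscript $c$ denotes the compact form.

\subsection{$G'$ not split}

\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$s$ & $G$ & $G'$ & $\calG$ & $\mathfrak{so}_7$ & $\Lambda'-\lambda$\\
\hline\hline
$(+,+)$ & $G_2^c$ & $F_{4(-20)}$ & $E_{8(8)}$ & $\mathfrak{so}(6,1)$ & $[-2,-1]$\\ \hline
$(+,-)$ & $G_{2(2)}$ & $F_{4(-20)}$ & $E_{8(-24)}$ & $\mathfrak{so}(6,1)$ & $[-2,-1]$\\ \hline
$(-,+)$ & $G_{2(2)}$ & $F_{4(-20)}$ & $E_{8(-24)}$ & $\mathfrak{so}(7)$ & $[0,-3]$\\ \hline
$(-,-)$ & $G_{2(2)}$ & $F_4^c$ & $E_{8(-24)}$ & $\mathfrak{so}(7)$ & $[-4,-3]$\\ \hline
\end{tabular}
\end{center}

\subsection{$G'$ split}

\begin{center}
\begin{tabular}{||c c c c c c||}
\hline
$s$ & $G$ & $G'$ & $\calG$ & $\mathfrak{so}_7$ & $\Lambda'-\lambda$\\
\hline\hline
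$(+,+)$ & $G_2^c$ & $F_{4(4)}$ & $E_{8(-24)}$ & $\mathfrak{so}(5,2)$ & $[-2,-1]+4\beta_0$\\ \hline
$(+,-)$ & $G_{2(2)}$ & $F_{4(4)}$ & $E_{8(8)}$ & $\mathfrak{so}(5,2)$ & $[2,-1]$\\ \hline
$(-,+)$ & $G_{2(2)}$ & $F_{4(4)}$ & $E_{8(8)}$ & $\mathfrak{so}(4,3)$ & $[0,1]$\\ \hline
$(-,-)$ & $G_{2(2)}$ & $F_{4(4)}$ & $E_{8(8)}$ & $\mathfrak{so}(4,3)$ & $[0,1]$\\ \hline
\end{tabular}
\end{center}
In the first row, $\beta_0=-2f_3+\eta_1$ is the highest root, and it is the root of the factor $\SL_2$ of $K'$. The sign $(-,+)$ gives the generic discrete series of $G_{2(2)}$, and $(-,-)$ gives the quaternionic ones.

\end{document}
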